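\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\PW}{\operatorname{PW}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\SLt}{\widetilde{\operatorname{SL}}_2(\R)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Ehrenpreis factorization problem on Lie groups]{The Ehrenpreis factorization problem on amenable and on linear Lie groups}
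\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixmier and Malliavin asked on which Lie groups $G$ every test function is the convolution of two test functions. We answer this question for all connected Lie groups that are amenable or linear: this happens if and only if either $G$ has no non-trivial continuous homomorphism to $\R$, or $G\cong\R\times\T^k$. On all the other groups in these classes, for instance on the $ax+b$ group and on $\R\times\operatorname{SU}(2)$, some test function is not even the convolution of two compactly supported integrable functions.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a real Lie group and let $\DD(G)$ be its convolution algebra of compactly supported smooth functions. Dixmier and Malliavin \cite{D-M} proved that each element of $\DD(G)$ is a finite sum of convolutions of elements of $\DD(G)$, and they asked whether one summand suffices. If it does, that is, if
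$$
\DD(G)=\DD(G)\ast\DD(G):=\{f_1\ast f_2 \,|\, f_1,f_2\in\DD(G)\},
$$
then $\DD(G)$ is said to have the \emph{strong factorization property}. For $G=\R^d$ the question goes back to Ehrenpreis \cite{ehrenpreis}.

The answer depends on the group. It is negative for $\R^d$ if $d\geq3$, by Rubel, Squires and Taylor \cite{rst}, and if $d=2$, by Dixmier and Malliavin. Hence it is negative for every group having $\R^2$ as a quotient. Dixmier and Malliavin also showed that it is positive if the Lie algebra of $G$ is spanned by generators of circle subgroups, e.g., if $G$ is compact or semisimple with finite center. Two decades later, Yulmukhametov \cite{yul} obtained a positive answer for $G=\R$. These results do not decide such basic cases as the $ax+b$ group or $\R\times\operatorname{SU}(2)$.

More recent work has obtained strong factorization by giving up compact supports. Motivated by a conjecture of Gimperlein, Kr\"otz and Lienau \cite{G-K-L}, Debrouwere, Prangoski and Vindas \cite{D-P-V} factored the ultradifferentiable vectors of representations of $\R^d$ by means of kernels with superexponential decay. Compact groups and exponential solvable groups were subsequently treated in \cite{D-H-V} and \cite{C-D-H-V-Z}. The kernels in \cite{D-P-V} have zero-free Fourier transforms. The Fourier transform of a test function on $\R$ always has zeros, and these zeros are the source of the obstructions found here.

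The goal of this article is to answer the question of Dixmier and Malliavin for all connected amenable Lie groups, in particular for all solvable ones, and for all connected linear Lie groups. Our main result, Theorem \ref{main}, says that if a connected Lie group $G$ has $\R$ as a quotient, then $\DD(G)$ has the strong factorization property precisely when $G\cong\R\times\T^k$. Thus Yulmukhametov's theorem extends to the cylinders and to no other such group. Together with the positive result of \cite{D-M}, this gives a classification, Theorem \ref{classification}, valid for all connected Lie groups that do not have the universal covering group $\SLt$ of $\operatorname{SL}_2(\R)$ as a quotient. The group $\SLt$ itself is not treated here.

The proof has three parts. In Section \ref{sect-gaps} we construct a test function on $\R$ whose Fourier transform $\Phi$ has only real zeros, with long gaps between them. By a concavity argument, any two divisors of $\Phi$ must be extremely small on a common sequence of discs. For solvable groups this turns out to be incompatible with the product rule in a two-dimensional triangular representation. The group $\R\times\operatorname{SU}(2)$ has no non-split representation of this kind, and a second obstruction is needed. In Section \ref{sect-matrix} we construct $d\times d$ matrices of test functions, with determinant governed by $\Phi$ and with support in a fixed interval, that cannot be factored unless the supports of the factors grow at least like $\log d$. Finally, in Section \ref{sect-split} we split an arbitrary entire function into two factors of nearly equal size, with absolute constants. This uniformity yields the positive result for $\R\times\T^k$. The three parts are assembled in Section \ref{sect-proof}, and examples are given in Section \ref{sect-examples}.

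\section{Preliminaries}\label{sect-prel}
Homomorphisms of Lie groups are assumed to be continuous, and $\T$ is the circle group. We refer to \cite{H-N} for the structure theory of Lie groups. We write $L^1_c(G)$ for the algebra of compactly supported integrable functions on $G$ and identify a function $f$ with the measure $f(g)\dd g$, where ${\rm d}g$ is a left Haar measure. If $G\to G_1$ is a surjective homomorphism of connected Lie groups, then the push-forward of measures is an algebra homomorphism $L^1_c(G)\to L^1_c(G_1)$ that maps $\DD(G)$ onto $\DD(G_1)$.

We write $z=x+iy$ for a complex variable and set
$$
z^*=x+i(1+|y|).
$$
The letters $C,c$ stand for positive constants that may change from line to line. On $\C^n$ we use the Euclidean norm and the bilinear product $\zeta\cdot\zeta'=\zeta^T\zeta'$.

The Fourier transform is $\widehat\varphi(z)=\int_\R\varphi(t)e^{-itz}\dd t$. We denote by $\PW_R$ and $\BB_R$ the spaces of Fourier transforms of the smooth and of the integrable functions, respectively, with support in $[-R,R]$. Their unions over $R>0$ are algebras, denoted by $\PW$ and $\BB$. The elements of $\BB_R$ are $O(e^{R|y|})$. By the Paley-Wiener theorem, $\PW_R$ consists of the entire functions that are $O((1+|z|)^{-N}e^{R|y|})$ for every $N$. We shall use three more classical facts.
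\begin{itemize}
\item[$(F1)$] If $F\in\BB\setminus\{0\}$, there is $c>0$ such that $F$ has at least $cr$ zeros in $|z|\leq r$ for all large $r$ \cite{Titchmarsh}. Zeros are always counted with multiplicity.
\item[$(F2)$] If $F$ is entire of order at most $1$, is real on $\R$ and has only real zeros, then $|F(x+iy)|$ is a non-decreasing function of $|y|$. This follows from Hadamard's factorization theorem. The latter also shows that an entire quotient of entire functions of order at most $1$ has order at most $1$.
\item[$(F3)$] If $\phi$ is subharmonic on $\C$ and $\int_\C|\omega|^2e^{-\phi}<\infty$, then $\bar\partial Y=\omega$ has a solution with $\int_\C|Y|^2e^{-\phi}(1+|z|^2)^{-2}<\infty$ \cite[Theorem 4.4.2]{Hormander}.
\end{itemize}

\begin{lemma}\label{products}
Let $0<\rho<1$ and let $\Lambda$ be a sequence in $[1,\infty)$ having $O(r^\rho)$ terms in $[1,r]$. Then $P_\Lambda(z)=\prod_{\lambda\in\Lambda}(1-z/\lambda)$ satisfies
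$$
\big|\log|P_\Lambda(z)|\big|\leq C|z|^\rho\log(2+|z|),\qquad |y|\geq1.
$$
\end{lemma}
\begin{proof}
The $O(|z|^\rho)$ factors with $\lambda\leq2|z|$ have modulus between $1/(2|z|)$ and $1+|z|$. For the other ones, $|\log|1-z/\lambda||\leq2|z|/\lambda$, and $\sum_{\lambda>2|z|}1/\lambda=O(|z|^{\rho-1})$.
\end{proof}

We also need an element of $\PW$ that decays slowly. Set
$$
\Psi(z)=\sin(\pi z)\prod_{k=1}^\infty(1-z/2^k)^{-1}.
$$
This entire function satisfies, for every $N\in\N$,
\begin{equation}\label{Psi}
e^{\pi|y|-C\log^2(2+|z|)}\leq|\Psi(z^*)|\leq C_N(1+|z|)^{-N}e^{\pi|y|},\qquad z\in\C.
\end{equation}
Indeed, let $|y|\geq1$, so that $|\sin\pi z|\asymp e^{\pi|y|}$. The product of the numbers $|1-z/2^k|$ with $2^k>2|z|$ is $\asymp1$. There are $O(\log(2+|z|))$ other factors, each of them at most $1+|z|$. Those with $2^k<|z|/2$ are at least $|z|/2^{k+1}\geq1$, and the remaining ones, at most three, are at least $1/(2|z|)$. This gives \eqref{Psi}. By $(F2)$, we have $\Psi\in\PW_\pi$.

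\section{Test functions on Lie groups and the classification theorem}\label{sect-main}
We now state our main result.

\begin{theorem}\label{main}
Let $G$ be a connected Lie group with $\Hom(G,\R)\neq\{0\}$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\DD(G)=\DD(G)\ast\DD(G)$.
\item[$(ii)$] $\DD(G)\subseteq L^1_c(G)\ast L^1_c(G)$.
\item[$(iii)$] $G\cong\R\times\T^k$ for some $k\geq0$.
\end{itemize}
\end{theorem}

An element $X$ of the Lie algebra $\mathfrak g$ of $G$ will be called \emph{toroidal} if $\exp(\R X)$ is compact. The positive result of Dixmier and Malliavin reads as follows.

\begin{theorem}[{\cite[Section 4]{D-M}}]\label{DM}
If $\mathfrak g$ has a basis of toroidal elements, then $\DD(G)=\DD(G)\ast\DD(G)$.
\end{theorem}

These two theorems lead to the announced classification.

\begin{theorem}\label{classification}
Let $G$ be a connected Lie group that is amenable, or linear, or, more generally, does not have $\SLt$ as a quotient. Then $\DD(G)$ has the strong factorization property if and only if either $\Hom(G,\R)=\{0\}$ or $G\cong\R\times\T^k$ for some $k\geq0$.
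\end{theorem}

Theorems \ref{main} and \ref{classification} are proved in Section \ref{sect-proof}. The next three sections, which deal only with functions of one complex variable, provide the tools.

\section{Divisors of an entire function with long gaps}\label{sect-gaps}
We say that $F$ \emph{divides} $\Phi$ if $\Phi=FF_1$ for some entire function $F_1$. Both of our obstructions rest on the following result.

\begin{proposition}\label{gaps}
There are an entire function $\Phi\not\equiv0$, a number $\sigma>0$ and intervals $I_j=[s_j,s_j+8^j]\subseteq[16^j,2\cdot16^j]$, $j\geq2$, with $s_j\in\N$, having the following properties.
\begin{itemize}
\item[$(i)$] $|\Phi(z)|\leq C\exp(\sigma|y|-c|z|^{9/10})$ on $\C$. In particular, $\Phi\in\PW_\sigma$.
\item[$(ii)$] Set $X_j=\{s_j+k8^j/4\,|\,k=1,2,3\}$. If $\Phi_1,\Phi_2\in\BB$ both divide $\Phi$, then there are $c>0$ and points $x_j\in X_j$ such that, for all large $j$,
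$$
|\Phi_1(z)|+|\Phi_2(z)|\leq e^{-c4^j},\qquad |z-x_j|\leq2^j.
$$
\end{itemize}
\end{proposition}
\begin{proof}
We start from the classical product
$$
\Phi_0(z)=\prod_{k=1}^\infty\frac{\sin(k^{-10/9}z)}{k^{-10/9}z}.
$$
Since $|\sin w|/|w|\leq e^{|\Imm w|}\min\{1,1/|w|\}$, it satisfies $(i)$ with $\sigma=\sum_kk^{-10/9}$. Its zeros are real, and $O(r)$ of them lie in $[-r,r]$. Divide $[16^j,2\cdot16^j]$ into $2^j$ closed intervals of length $8^j$. One of them, which we call $I_j$, contains only $O(8^j)$ zeros. The sequence $\Lambda$ of the zeros of $\Phi_0$ in $\bigcup_jI_j$ then has $O(r^{3/4})$ terms in $[1,r]$. Set $\Phi=\Phi_0/P_\Lambda$. This entire function has only real zeros and none in $\bigcup_jI_j$. By $(F2)$, $|\Phi(z)|\leq|\Phi_0(z^*)|/|P_\Lambda(z^*)|$, so $(i)$ follows from Lemma \ref{products}.

Let $F\in\BB$ divide $\Phi$. Its zeros $\lambda$ are real and lie outside $I_j$. Put $u=\log|F|$. Hadamard's theorem and $(F1)$, applied with $r=16^j$, give for large $j$
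$$
u''(x)=-\sum_\lambda\frac1{(x-\lambda)^2}\leq-c16^{-j},\qquad x\in I_j.
$$
Let $t_j$ be a point at which $u$ attains its maximum on $I_j$. As $u'(t_j)(x-t_j)\leq0$ for $x\in I_j$ and $F$ is bounded on $\R$, we obtain
$$
u(x)\leq C-c16^{-j}(x-t_j)^2,\qquad x\in I_j.
$$
At least two of the three points of $X_j$ have distance at least $8^j/8$ from $t_j$. If $x'$ is such a point and $j$ is large, then $u\leq-c4^j$ on the real diameter of the disc $|z-x'|\leq2^{j+1}$. On the whole disc we have $u\leq C2^j$. The two-constants theorem, applied in the two half-discs, yields $u(z)\leq-c4^j$ for $|z-x'|\leq2^j$ and large $j$, with a smaller $c>0$.

Each of $\Phi_1$ and $\Phi_2$ thus excludes at most one point of $X_j$, and we take for $x_j$ a remaining one.
\end{proof}

We fix $\Phi$, $\sigma$ and the sets $X_j$ for the rest of the article.

\section{On a class of matrix-valued test functions}\label{sect-matrix}
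This section is devoted to the following obstruction. Set $R_0=2\pi+\sigma$.

\begin{proposition}\label{matrix}
For every $n\geq2$ there is a square matrix $F_n$ of size $n+1$ with entries in $\PW_{R_0}$ having the following property: If $F_n=AB$ for square matrices $A,B$ with entries in $\BB_R$, then $\log n\leq6R+8$.
\end{proposition}

The matrix $F_n$ will have determinant $\Phi$, so that $A$ and $B$ are both almost singular on the discs from Proposition \ref{gaps}. On these discs $F_n$ will be very close to the product of an $(n+1)\times n$ and an $n\times(n+1)$ matrix, whose norms are essentially reciprocal and vary irregularly. We first construct their entries.

Let $P=P_\Lambda$, where now $\Lambda=\{x'+k\,|\,x'\in X_j,\ 1\leq k\leq2^j,\ j\geq2\}$. This set of integers has $O(r^{1/4})$ elements in $[1,r]$. We also consider the continuous function
$$
\psi(w)=\int_0^1\log|w-s|\dd s,\qquad w\in\C.
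$$
For $|w|\leq1$ it satisfies $|\psi(w)|\leq1+\log2<2$. Since $\psi(s)=s\log s+(1-s)\log(1-s)-1$ on $[0,1]$, we have
\begin{equation}\label{cusp}
\psi(0)-\psi(1/n)\geq\frac{\log n}{n}.
\end{equation}

\begin{lemma}\label{local}
Let $x_j\in X_j$ and write $\ell=2^j$. There are $c_j\in\R$ such that, as $j\to\infty$,
$$
\log|P(z^*)|=c_j+\ell\psi(w)+o(\ell),\qquad z=x_j+\ell w,
$$
uniformly for $|w|\leq1$.
\end{lemma}
\begin{proof}
For $|\zeta-x_j|\leq2\ell$, the sum of $1/|\zeta-\lambda|$ over all $\lambda\in\Lambda$ other than $x_j+1,\ldots,x_j+\ell$ is $O(2^j8^{-j}+\sum_{k>j}2^k16^{-k})=o(1)$. These zeros therefore contribute a constant plus $o(\ell)$. Up to a constant, the remaining ones contribute $\sum_{k=1}^\ell\log|w'-k/\ell|$, where $w'=\Ree w+i(|\Imm w|+1/\ell)$. The total variation of $s\mapsto\log|w'-s|$ on $[0,1]$ is $O(\log\ell)$. Hence this sum equals $\ell\psi(w')+O(\log\ell)=\ell\psi(w)+o(\ell)$.
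\end{proof}

The functions $\alpha(z)=\sin(\pi z)/P(z)$ and $\beta(z)=\Psi(z)P(z)$ are entire and satisfy the hypotheses of $(F2)$. We define $a,b:\C\to\C^2$ by
$$
a(z)=(\alpha(z+i),\alpha(z-i)),\qquad b(z)=(\beta(z+i),\beta(z-i)).
$$
By $(F2)$, $|a(z)|\asymp|\alpha(z^*)|$ and $|b(z)|\asymp|\beta(z^*)|$. In view of \eqref{Psi}, we obtain
\begin{equation}\label{ab}
\begin{aligned}
\log|a(z)|&=\pi|y|-\log|P(z^*)|+O(1),\\
\log|b(z)|&=\pi|y|+\log|P(z^*)|+O(\log^2(2+|z|)),
\end{aligned}
\end{equation}
and, for every $N\in\N$,
\begin{equation}\label{ab-decay}
|a(z)||b(z)|\leq C_N(1+|z|)^{-N}e^{2\pi|y|}.
\end{equation}
By Lemma \ref{products}, both $\log|a(z)|$ and $\log|b(z)|$ equal $\pi|y|+O(1+|z|^{1/3})$.

Fix $n\geq2$. In the rest of this section, constants may depend on $n$. For $\zeta\in\C^2$ we consider the $n\times(n+1)$ matrix
$$
L(\zeta)=\begin{pmatrix}\zeta_1&\zeta_2&&\\&\ddots&\ddots&\\&&\zeta_1&\zeta_2\end{pmatrix}.
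$$
Its maximal minors are $\zeta_1^k\zeta_2^{n-k}$, $0\leq k\leq n$, so it has rank $n$ if $\zeta\neq0$. By homogeneity and compactness,
\begin{equation}\label{L}
|L(\zeta)^Tu|\geq c|\zeta||u|,\qquad\zeta\in\C^2,\ u\in\C^n.
\end{equation}
We now complete $L(a)$ and $L(b)$ to invertible matrices. It is essential that the coefficient of $|y|$ in the next lemma does not depend on $n$. The proof is the usual $\bar\partial$-argument for Bezout equations.

\begin{lemma}\label{completion}
There are entire functions $\eta,\xi:\C\to\C^{n+1}$, bounded by $Ce^{\pi|y|+C|z|^{1/3}}$, such that the matrices
$$
U=\begin{pmatrix}L(a)\\ \eta^T\end{pmatrix}\qquad\mbox{and}\qquad V=\begin{pmatrix}L(b)^T&\xi\end{pmatrix}
$$
have determinant $1$.
\end{lemma}
\begin{proof}
We construct $\eta$; the same argument gives $\xi$. We have $\det U=\eta\cdot m$, where the vector $m$ has the components $\pm a_1^ka_2^{n-k}$. Moreover, the range of $L(a)^T$ is $\{u\,|\,u\cdot m=0\}$. The smooth function $\eta_0=\overline m/|m|^2$ satisfies $\eta_0\cdot m=1$, whence $(\bar\partial\eta_0)\cdot m=0$. Thus $\bar\partial\eta_0=L(a)^T\omega$ for a unique smooth function $\omega:\C\to\C^n$. Since $\log|m|=n\pi|y|+O(1+|z|^{1/3})$, \eqref{L} and Cauchy's estimates give
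$$
|\omega|\leq\frac{C|m'|}{|a||m|^2}\leq Ce^{C|z|^{1/3}}.
$$
As $|z|^{1/3}$ is subharmonic, $(F3)$ provides $Y:\C\to\C^n$ with $\bar\partial Y=\omega$ and $\int_\C|Y|^2e^{-C|z|^{1/3}}<\infty$. Then $\eta=\eta_0-L(a)^TY$ is entire, $\eta\cdot m=1$, and $\int_\C|\eta|^2e^{-2\pi|y|-C|z|^{1/3}}<\infty$. The mean value inequality on unit discs yields the pointwise bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{matrix}]
Writing $\mathbf 1_n$ for the identity matrix, we set
$$
F_n=V\begin{pmatrix}\mathbf 1_n&0\\0&\Phi\end{pmatrix}U=L(b)^TL(a)+\Phi\,\xi\eta^T.
$$
Its entries belong to $\PW_{R_0}$ by \eqref{ab-decay}, Lemma \ref{completion} and Proposition \ref{gaps}$(i)$, and $\det F_n=\Phi$. Suppose that $F_n=AB$, where $A$ and $B$ have entries in $\BB_R$. Write
$$
V^{-1}A=\begin{pmatrix}A_0\\ r^T\end{pmatrix},\qquad BU^{-1}=\begin{pmatrix}B_0&s\end{pmatrix},
$$
where $r,s$ take values in $\C^{n+1}$. Then $A_0B_0=\mathbf 1_n$, $A_0s=0$ and $r^TB_0=0$. We define entire functions $p,q:\C\to\C^{n+1}$ by
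$$
\zeta\cdot p=\det\begin{pmatrix}A_0\\ \zeta^T\end{pmatrix},\qquad q\cdot\zeta'=\det\begin{pmatrix}B_0&\zeta'\end{pmatrix},\qquad\zeta,\zeta'\in\C^{n+1}.
$$
Multiplying these determinants, we find $(\zeta\cdot p)(q\cdot\zeta')=\zeta\cdot\zeta'-\zeta^TB_0A_0\zeta'$, that is,
\begin{equation}\label{pq}
pq^T=\mathbf 1_{n+1}-B_0A_0.
\end{equation}
Taking traces gives $p\cdot q=1$. Consequently,
\begin{equation}\label{pq-bounds}
|p|\leq C\|A_0\|^n,\qquad|q|\leq C\|B_0\|^n,\qquad1\leq|p||q|\leq1+\|A_0\|\|B_0\|.
\end{equation}
The point of the proof is that no $n$-th power occurs in the last bound. From \eqref{pq} we also get $s=pq^Ts=(\det B)p$ and, likewise, $r=(\det A)q$. Therefore,
\begin{equation}\label{AB}
A=L(b)^TA_0+(\det A)\,\xi q^T,\qquad B=B_0L(a)+(\det B)\,p\eta^T.
\end{equation}

The functions $\det A$ and $\det B$ belong to $\BB$ and divide $\Phi$. Let $x_j$ be the corresponding points from Proposition \ref{gaps}$(ii)$. From now on, $\ell=2^j$ and $z=x_j+\ell w$ with $|w|\leq1$. All asymptotic relations hold uniformly in $w$ as $j\to\infty$. On these discs, the entries of $U^{\pm1}$, $V^{\pm1}$, $A$, $B$, and hence those of $p$ and $q$, are bounded by $\exp(C16^{j/3})$, whereas $\det A$ and $\det B$ are bounded by $\exp(-c4^j)$. The last terms in \eqref{AB} thus tend to $0$, and \eqref{L} gives
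$$
\|A_0\|\leq Ce^{R|y|}/|b|,\qquad\|B_0\|\leq Ce^{R|y|}/|a|.
$$
By \eqref{ab} and Lemma \ref{local},
\begin{align*}
\log\|A_0(z)\|&\leq-c_j+\ell\big(R|\Imm w|-\psi(w)+o(1)\big),\\
\log\|B_0(z)\|&\leq c_j+\ell\big(R|\Imm w|+\psi(w)+o(1)\big).
\end{align*}
Consider the smooth subharmonic functions
$$
u_j(w)=\frac{\log|q(z)|-nc_j}{n\ell},\qquad v_j(w)=\frac{\log|p(z)|+nc_j}{n\ell}.
$$
The inequalities \eqref{pq-bounds} now yield
$$
u_j\leq\psi+R|\Imm w|+o(1),\qquad v_j\leq-\psi+R|\Imm w|+o(1),
$$
and
$$
0\leq u_j+v_j\leq\frac{2R}n+o(1).
$$
In particular, $|u_j-\psi|\leq R|\Imm w|+o(1)$.

Let $h_j$ be the harmonic function in the unit disc that agrees with $u_j$ on its boundary. Then $u_j\leq h_j$, and $|h_j|\leq R+2$ for large $j$. The maximum principle for $v_j+h_j$ shows that
$$
h_j\leq-v_j+\frac{2R}n+o(1)\leq u_j+\frac{2R}n+o(1).
$$
The Poisson kernel at the point $1/n$ differs from $1$ by at most $4/n$. Hence,
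$$
\psi(0)-\psi(1/n)\leq h_j(0)-h_j(1/n)+\frac{2R}n+o(1)\leq\frac{4(R+2)+2R}{n}+o(1).
$$
The result follows by letting $j\to\infty$ and using \eqref{cusp}.
\end{proof}

\section{Uniform splitting of entire functions}\label{sect-split}
Yulmukhametov's solution for $\R$ \cite{yul} is based on distributing the zeros of an entire function evenly between two factors. We need a version of this with constants that do not depend on the function, and we give a complete proof. The signs in the next lemma are found by the floating variable method of Beck and Fiala \cite{B-F}.

\begin{lemma}\label{signs}
There is an absolute constant $C$ with the following property. For every finite or infinite sequence $(\lambda_k)$ in $\C$ having finitely many terms in each compact set, there are $\varepsilon_k\in\{-1,1\}$ such that
$$
\Big|\sum_k\varepsilon_k\,\theta\big(2^{-s}(\lambda_k-z)\big)\Big|\leq C\|\theta\|_{C^3}
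$$
for all $z\in\C$, all $s\in\Z$ and all smooth $\theta$ supported in the unit disc.
\end{lemma}
\begin{proof}
By a diagonal argument, we may assume that the sequence is finite. After giving opposite signs to pairs of equal points, we may assume that the points are distinct, and, after a translation, that they lie in the first quadrant.

We construct weights $\varepsilon^{(m)}_k\in[-1,1]$, $m\in\Z$. Call $\lambda_k$ \emph{free at stage $m$} if $|\varepsilon_k^{(m)}|<1$. Only the weights of free points will ever be changed, and each half-open dyadic square of side $2^m$ will contain at most $6$ points that are free at stage $m$. For all sufficiently negative $m$ we can take $\varepsilon^{(m)}_k=0$.

To pass from $m-1$ to $m$, let $Q$ be a dyadic square of side $2^m$. It contains at most $24$ free points. As long as there are more than $6$, they carry a non-zero real measure that annihilates the six-dimensional space of polynomials in $x,y$ of degree at most $2$. We add a multiple of this measure to the weights, chosen so that all weights stay in $[-1,1]$ and one more of them reaches $\pm1$, and we repeat. The total change is a measure $\nu_Q$ on $Q$ that annihilates these polynomials and has total variation at most $48$.

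The weights become stationary once a single square contains all points. We define $\varepsilon_k$ by rounding the remaining free weights arbitrarily to $\pm1$.

Put $\theta_1=\theta(2^{-s}(\,\cdot-z))$. For $m\leq s$ its support meets at most $9\cdot4^{s-m}$ squares $Q$ of side $2^m$, and Taylor's formula gives $|\nu_Q(\theta_1)|\leq C8^{m-s}\|\theta\|_{C^3}$ for each of them. Summing over $m\leq s$, we obtain $|\sum_k\varepsilon_k^{(s)}\theta_1(\lambda_k)|\leq C\|\theta\|_{C^3}$. Finally, $\varepsilon_k=\varepsilon_k^{(s)}$ unless $\lambda_k$ is free at stage $s$, and the support of $\theta_1$ contains at most $54$ such points.
\end{proof}

\begin{proposition}\label{split}
There is an absolute constant $C$ such that every entire function $F$ is the product of two entire functions $F_1,F_2$ with
$$
\max\{|F_1(z)|^2,|F_2(z)|^2\}\leq(2+|z|)^C\max_{|w-z|\leq1}|F(w)|,\qquad z\in\C.
$$
\end{proposition}
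\begin{proof}
We may assume that $F\not\equiv0$. Apply Lemma \ref{signs} to its zeros $\lambda_k$ and set $\nu=\sum_k\varepsilon_k\delta_{\lambda_k}$. Fix a smooth radial probability density $\varrho$ supported in $|z|\leq1/4$, and put $\varrho_s=4^{-s}\varrho(2^{-s}\,\cdot\,)$. The function $\theta=\log|\cdot|\ast(\varrho_0-\varrho_1)$ is smooth, radial and supported in $|z|\leq1/2$. For $s\geq0$ let
$$
W_s(z)=\sum_k\varepsilon_k\,\theta\big(2^{-s}(\lambda_k-z)\big).
$$
Then $\Delta W_s=2\pi\,\nu\ast(\varrho_s-\varrho_{s+1})$. Lemma \ref{signs} shows that $|W_s|\leq C$, $|\nabla W_s|\leq C2^{-s}$ and $|\nu\ast\varrho_s|\leq C4^{-s}$. Hence $W=\sum_{s\geq0}(W_s-W_s(0))$ converges locally uniformly and
$$
|W(z)|\leq C\log(2+|z|),\qquad\Delta W=2\pi\,\nu\ast\varrho.
$$

By the Weierstrass theorem, $F=F_1F_2$, where $F_1$ has the zeros with $\varepsilon_k=1$ and $F_2$ has those with $\varepsilon_k=-1$. The function $(\log|F_1|-\log|F_2|)\ast\varrho-W$ is harmonic, so it equals $2\Ree E$ for an entire function $E$. Replacing $F_1,F_2$ by $F_1e^{-E},F_2e^E$, we may assume that it vanishes. Subharmonicity now gives
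$$
2\log|F_1|\leq2\log|F_1|\ast\varrho=\log|F|\ast\varrho+W,
$$
and similarly $2\log|F_2|\leq\log|F|\ast\varrho-W$.
\end{proof}

\section{Proof of the classification theorem}\label{sect-proof}
We first transfer the two obstructions to Lie groups. For solvable groups we use a cocycle.

\begin{lemma}\label{cocycle}
Let $G$ be a connected solvable Lie group that is not isomorphic to any $\R\times\T^k$, and let $\chi\in\Hom(G,\R)\setminus\{0\}$. There are a homomorphism $\gamma:G\to\C\setminus\{0\}$, a smooth function $\kappa:G\to\C$ with
\begin{equation}\label{cocycle-eq}
\kappa(gh)=\gamma(g)\kappa(h)+\kappa(g),\qquad g,h\in G,
\end{equation}
and $g_1\in G$ such that $\chi(g_1)=0$, $\gamma(g_1)=1$ and $\kappa(g_1)\neq0$.
\end{lemma}
\begin{proof}
Let $G'$ be the closure of the commutator subgroup. It is connected, and $G/G'\cong\R^m\times\T^k$ with $m\geq1$. If $m\geq2$, we take $\gamma=1$ and any $\kappa\in\Hom(G,\R)$ that is not a multiple of $\chi$. Let $m=1$, so that $G'$ is non-trivial.

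We claim that if $N\subsetneq G'$ is a closed normal subgroup of $G$, then $G'/N$ is not central in $G/N$. Otherwise, the commutator induces a continuous bihomomorphism from $G/G'\times G/G'$ to the connected abelian Lie group $G'/N$. If one argument is fixed and has finite order, the values form a finite connected set and hence are trivial. By density, the bihomomorphism is trivial whenever one argument lies in $\T^k$. It is also trivial on $\R\times\R$, because $\R$ lifts to a one-parameter subgroup of $G$. So $G/N$ is abelian, a contradiction.

As $G$ is solvable, $G'/(G')'$ is a non-trivial connected abelian Lie group. It is not a torus, by the claim and because the automorphism group of a torus is discrete. Its quotient by its maximal torus is therefore a non-zero real vector space, on which the abelian group $G/G'$ acts linearly by conjugation. Let $G'/N$ be an irreducible quotient of this representation. We can identify it with $\R$ or $\C$ in such a way that $G$ acts through multiplication by a character $\gamma$. By the claim, $\gamma(g_0)\neq1$ for some $g_0\in G$. Define $\kappa(g)$ as the class of $gg_0g^{-1}g_0^{-1}$ in $G'/N$. Then \eqref{cocycle-eq} holds. If $g_1\in G'\setminus N$, then $\chi(g_1)=0$, $\gamma(g_1)=1$, and $\kappa(g_1)$ is $1-\gamma(g_0)$ times the class of $g_1$.
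\end{proof}

For non-solvable groups we interpolate in infinitely many representations at once. We write $\tau(u)=\int_Su(s)\tau(s)\dd s$.

\begin{lemma}\label{interpolation}
Let $S$ be the adjoint group of a non-zero real semisimple Lie algebra $\mathfrak s$. There are irreducible finite-dimensional complex representations $\tau_k$, $k\geq1$, of $S$ with $3\leq\dim\tau_k\to\infty$, and a compact set $K\subseteq S$, having the following property: For every $k$ and every matrix $M$ of size $\dim\tau_k$ there is $u\in\DD(S)$ with support in $K$ such that $\tau_k(u)=M$ and $\tau_l(u)=0$ for all $l\neq k$.
\end{lemma}
\begin{proof}
Let $\vartheta$ be the highest root of a simple ideal of $\mathfrak s_\C$ and let $\tau_k$ have highest weight $2^k\vartheta$. It occurs in a tensor power of the adjoint representation, so it is a representation of $S$, and $\dim\tau_k>2^k$. The Casimir operator $\Omega$ acts in $\tau_k$ by a scalar $\omega_k\geq c4^k$, and these scalars are distinct. Let $K$ be a closed ball in an analytic chart.

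Fix $k$ and write $E(z)=\prod_{l\neq k}(1-z/\omega_l)=\sum_me_mz^m$. Then $|e_m|\leq C^m2^{-m^2}$ and $E(\omega_k)\neq0$. There is a function $u_0$ of Gevrey order $2$, with support in $K$, such that $\tau_k(u_0)=M/E(\omega_k)$. Indeed, a linear functional that annihilates $\tau_k(u_0)$ for all such Gevrey functions annihilates $\tau_k(K)$. By analyticity it annihilates $\tau_k(S)$, so it is zero by Burnside's theorem.

Since $\Omega$ has analytic coefficients, the standard Gevrey estimates give $\|\Omega^mu_0\|_{C^N}\leq C_N^{m+1}(2m+N)!^2$. Hence $u=\sum_me_m\Omega^mu_0$ converges in $\DD(S)$, and $\tau_l(u)=E(\omega_l)\tau_l(u_0)$ for all $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)\Rightarrow(ii)$ Obvious.

$(iii)\Rightarrow(i)$ For $f\in\DD(\R\times\T^k)$ let $F_m(z)$, $m\in\Z^k$, $z\in\C$, be its Fourier transform. The families of entire functions that arise in this way are exactly those for which there is $R>0$ with
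$$
|F_m(z)|\leq C_N(1+|z|+|m|)^{-N}e^{R|y|},\qquad N\in\N.
$$
Factor $F_m=F_{m,1}F_{m,2}$ by Proposition \ref{split}. Since the constant there is absolute, both new families satisfy the same kind of estimates, with $R/2$ instead of $R$. They therefore define $f_1,f_2\in\DD(\R\times\T^k)$ with $f=f_1\ast f_2$.

$(ii)\Rightarrow(iii)$ Suppose that $(iii)$ fails and fix $\chi\in\Hom(G,\R)\setminus\{0\}$. We distinguish two cases.

Assume first that $G$ is solvable, and let $\gamma,\kappa,g_1$ be as in Lemma \ref{cocycle}. For $\phi\in\{1,\gamma,\kappa\}$ we set
$$
T_\phi f(z)=\int_Gf(g)\phi(g)e^{-iz\chi(g)}\dd g.
$$
Then $T_\phi$ maps $L^1_c(G)$ into $\BB$ and $\DD(G)$ into $\PW$. The mappings $T_1$ and $T_\gamma$ are multiplicative, and \eqref{cocycle-eq} gives
\begin{equation}\label{Leibniz}
T_\kappa(f_1\ast f_2)=T_\gamma f_1\cdot T_\kappa f_2+T_\kappa f_1\cdot T_1f_2.
\end{equation}
Choose $X\in\mathfrak g$ with $\chi(\exp tX)=t$, and let $\mu\in\C$ be such that $\gamma(\exp tX)=e^{-i\mu t}$. The mapping $(h,t)\mapsto h\exp tX$ is a diffeomorphism from $\ker\chi\times\R$ onto $G$. On $\ker\chi$ the functions $1$ and $\gamma$ are either equal or linearly independent, so there is $u\in\DD(\ker\chi)$ with $\int u=\int u\gamma=1$. For $\varphi\in\DD(\R)$ let $J\varphi\in\DD(G)$ be the image of the measure $u(h)\varphi(t)\dd h\dd t$. Then $T_1J\varphi=\widehat\varphi$ and $T_\gamma J\varphi=\widehat\varphi(\,\cdot+\mu)$. Let $\varphi_0,\varphi_1\in\DD(\R)$ be determined by
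$$
\widehat\varphi_0=\Phi,\qquad\kappa(g_1)\widehat\varphi_1=\Psi(\,\cdot+i)-T_\kappa J\varphi_0,
$$
and set $f=J\varphi_0+\delta_{g_1}\ast J\varphi_1-J\varphi_1\in\DD(G)$. The properties of $g_1$ yield
$$
T_1f=\Phi,\qquad T_\gamma f=\Phi(\,\cdot+\mu),\qquad T_\kappa f=\Psi(\,\cdot+i).
$$
Suppose that $f=f_1\ast f_2$ with $f_1,f_2\in L^1_c(G)$. Then $\Phi_1=(T_\gamma f_1)(\,\cdot-\mu)$ and $\Phi_2=T_1f_2$ belong to $\BB$ and divide $\Phi$. At the points $x_j$ from Proposition \ref{gaps}$(ii)$, the identity \eqref{Leibniz} gives
$$
|\Psi(x_j+i)|\leq C\big(|\Phi_1(x_j+\mu)|+|\Phi_2(x_j)|\big)\leq Ce^{-c4^j}
$$
for large $j$. But $|\Psi(x_j+i)|\geq e^{-Cj^2}$ by \eqref{Psi}, a contradiction. So $(ii)$ fails.

Next, assume that $G$ is not solvable. Let $\mathfrak s\neq\{0\}$ be the quotient of $\mathfrak g$ by its radical and let $S$ be the adjoint group of $\mathfrak s$. Together with $\chi$, the adjoint action defines a homomorphism $G\to\R\times S$, which is surjective because $[\mathfrak s,\mathfrak s]=\mathfrak s$. Since $(ii)$ passes to quotients, we may assume that $G=\R\times S$. Let $\tau_k$ and $K$ be as in Lemma \ref{interpolation}, and put $n_k=\dim\tau_k-1$. The mappings
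$$
\mathcal T_kf(z)=\int_\R\int_Sf(t,s)e^{-itz}\tau_k(s)\dd s\dd t,\qquad f\in L^1_c(G),
$$
are multiplicative. By applying Lemma \ref{interpolation} to the matrix units, we find $\varphi_k\in\DD(G)$ with support in $[-R_0,R_0]\times K$ such that $\mathcal T_k\varphi_k$ is the matrix $F_{n_k}$ from Proposition \ref{matrix} and $\mathcal T_l\varphi_k=0$ for $l\neq k$. If the numbers $\epsilon_k>0$ decrease fast enough, $f=\sum_k\epsilon_k\varphi_k$ converges in $\DD(G)$, and $\mathcal T_kf=\epsilon_kF_{n_k}$.

Suppose that $f=f_1\ast f_2$ with $f_1,f_2\in L^1_c(G)$, and choose $R$ such that both factors have support in $[-R,R]\times S$. Then $F_{n_k}=(\epsilon_k^{-1}\mathcal T_kf_1)(\mathcal T_kf_2)$ is a product of two square matrices with entries in $\BB_R$. Proposition \ref{matrix} gives $\log n_k\leq6R+8$ for all $k$, which is impossible. So $(ii)$ fails in this case as well.
\end{proof}

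\begin{proof}[Proof of Theorem \ref{classification}]
The group $\SLt$ is not amenable, so it is not a quotient of an amenable group. By Levi's theorem, a connected Lie group that has $\SLt$ as a quotient also contains a copy of it, and hence is not linear. It thus suffices to treat groups $G$ that do not have this quotient. By Theorems \ref{main} and \ref{DM}, we only need to show that $\mathfrak g$ is spanned by its toroidal elements if $\Hom(G,\R)=\{0\}$.

The span $\mathfrak n$ of the toroidal elements is invariant under the adjoint action, so it is an ideal. Suppose that it is contained in a maximal proper ideal $\mathfrak m$. The Lie algebra $\mathfrak g/\mathfrak m$ is one-dimensional or simple. Let $Q$ be the corresponding simply connected group and let $K$ be a maximal compact subgroup of $G$. Since $G/K$ is simply connected, the preimage of $K$ in the universal covering group $\widetilde G$ is connected. Its Lie algebra lies in $\mathfrak n$. Hence the surjection $\widetilde G\to Q$ is trivial on this preimage and descends to $G$.

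Our assumptions now exclude that $\mathfrak g/\mathfrak m$ is $\R$ or $\mathfrak{sl}_2(\R)$. Every other real simple Lie algebra contains a copy of $\mathfrak{su}(2)$. By Levi's theorem this copy lifts to $\mathfrak g$, and the lift consists of toroidal elements because $\operatorname{SU}(2)$ is simply connected. This contradicts $\mathfrak n\subseteq\mathfrak m$.
\end{proof}

\section{The strong factorization property for some concrete groups}\label{sect-examples}
We conclude with some instances of the classification. A non-trivial simply connected solvable Lie group has $\R$ as a quotient, so Theorem \ref{main} gives the following result.

\begin{corollary}\label{cor-solvable}
Let $G$ be a connected and simply connected solvable Lie group. Then $\DD(G)$ has the strong factorization property if and only if $\dim G\leq1$.
\end{corollary}

In particular, the property fails on the $ax+b$ group, although this group does not have $\R^2$ as a quotient. More generally, it fails on every exponential solvable group of dimension at least two. This should be compared with the factorization theorem of \cite{C-D-H-V-Z}, which holds on all these groups for kernels with superexponential decay.

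\begin{corollary}\label{cor-product}
Let $H$ be a connected Lie group. Then $\DD(\R\times H)$ has the strong factorization property if and only if $H$ is a torus.
\end{corollary}

\begin{example}
The test function algebra of the multiplicative group of $\C$ has the strong factorization property, while that of the multiplicative group $\R\times\operatorname{SU}(2)$ of the quaternions does not. Since $\DD(\R)$ and $\DD(\operatorname{SU}(2))$ both have the property, it is not preserved by direct products with compact groups. Nor is it preserved by coverings: it holds for the motion group $\R^2\rtimes\operatorname{SO}(2)$ and fails for its universal covering group. It also fails for all the similarity groups $\R^d\rtimes(\R_{>0}\times\operatorname{SO}(d))$, $d\geq1$.
\end{example}

\begin{remark}
Cohen's theorem \cite{Cohen} gives $L^1(G)=L^1(G)\ast L^1(G)$ for every locally compact group. Theorem \ref{main} shows that, on every connected non-abelian Lie group with $\Hom(G,\R)\neq\{0\}$, the two factors cannot always be chosen with compact support, even if the given function is smooth and compactly supported.
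\end{remark}

\end{document}
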